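\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wh}{\widehat}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Representability of attractors by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
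\subjclass[2020]{14L15, 14L30, 20M32}
\keywords{algebraic magnetism, attractors, formal attractors, diagonalizable group schemes, algebraic spaces, flat descent}

\begin{document}

\begin{abstract}
We give a short proof of the representability theorem of Mayeux's \emph{Algebraic Magnetism}. It concerns an action of a diagonalizable group scheme $D(M)_S$ on an algebraic space $X$, and says that the attractor $X^N$ of a submonoid $N\subset M$ is an algebraic space, affine over $X^{N^*}$. We treat the two situations of that paper: spaces that come with a fixed-point-reflecting atlas, and spaces locally of finite presentation. In the second situation we construct no equivariant atlas. A computation with Laurent series, followed by flat descent, takes the place of the local structure theorem of Alper, Hall and Rydh.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

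Let $S$ be a scheme, let $M$ be an abelian group, and let $G=D(M)_S$ act on an algebraic space $X$ over $S$. When $X$ is affine, its attractors can be read off from a grading. The usual way to reach a general $X$ is to cover it by equivariant affine étale charts, and nearly all of the difficulty lies in producing these charts. We show that ordinary étale charts, which carry no action, are enough.

\subsection{Attractors and atlases}
We follow the terminology of \cite{Ma22}. A \emph{magnet} is a submonoid $N\subset M$. Its group of units is written $N^*$, and $N$ is \emph{sharp} if $N^*=0$. The ring $\ZZ[N]=\bigoplus_{m\in N}\ZZ e^m$ is $M$-graded, so $G$ acts on $A(N)_S=\Spec\ZZ[N]\times S$.

\begin{dfn}
The \emph{attractor} $X^N$ is the sheaf whose points in an $S$-scheme $T$ are the $G$-equivariant $S$-morphisms $A(N)_T\to X$. The \emph{limit morphism} $X^N\to X^{N^*}$ is restriction to the closed subscheme $A(N^*)\subset A(N)$ on which the $e^m$ with $m\notin N^*$ vanish.
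\end{dfn}

\begin{dfn}
Put $H=D(M/N^*)_S\subset G$. An \emph{$N^*$-FPR atlas} (FPR for fixed-point-reflecting) is an equivariant étale surjection $U\to X$ such that $U$ is a disjoint union of $G$-stable $S$-affine schemes and the fixed-point functors satisfy $U^H=U\times_XX^H$.
\end{dfn}

\subsection{Summary of results}
Theorem \ref{main} says that $X^N$ is an algebraic space, that the limit morphism is affine, and that $X^N$ inherits the finiteness and separation properties of $X$. It holds in two situations.
\begin{enumerate}
\item[(A)] There is an $N^*$-FPR atlas, and $N$ is finitely generated or $X/S$ is separated. This is \cite[Theorem 8.3]{Ma22}.
\item[(B)] The group $M$ is finitely generated, $X/S$ is quasi-separated and locally of finite presentation, and either $X/S$ is separated or $H$ has connected fibers. This contains every case that \cite{Ma22} obtains by combining Theorem 8.3 with the existence theorem for atlases (Theorems 6.8 and A.2 there). It also allows arbitrary $N$ when $X$ is not separated.
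\end{enumerate}
The existence theorem for atlases is neither used nor reproved, and no other result of \cite{Ma22} is assumed.

\subsection{The example of $\Gm$}
Take $S=\Spec R$ noetherian, $M=\ZZ$ and $N=\NN$. The problem is to extend to $\Spec R[s]$ an arc $\gamma\in X(R\ps{s})$ that satisfies $\gamma(ts)=t\cdot\gamma(s)$ over $R[t^{\pm1}]\ps{s}$. We show that this identity also holds over $R\ps{s}\ls{t}$, where the variables come in the opposite order. There it reads
\[
\gamma(s)=t^{-1}\cdot\gamma(ts).
\]
The right side is defined over $R[s]\ls{t}$, so it involves only polynomials in $s$. This gives the descent condition for $(g,s)\mapsto g\cdot\gamma(s)$ along the flat cover $\Gm\times\Spec R\ps{s}\to\Spec R[s]$. The same argument works for every finitely generated sharp magnet.

\subsection{Related literature}
\begin{enumerate}
\item The proof in \cite{Ma22} extends that of Richarz \cite{Ri19} for $\Gm$. In situation (B), Romagny's appendix to \cite{Ma22} derives the atlas from \cite{AHR19} and from the existence of quotients by finite group schemes. The theorem of \cite{AHR19} rests in turn on coherent completeness, Tannaka duality and equivariant Artin algebraization. The later paper \cite{Ma25} constructs atlases with a stronger reflection property, for separated $X$ and $S$, and again obtains representability from atlases. We compare with \cite{Ma25} only at the level of its statements and strategy. Another approach uses the algebraicity of mapping stacks \cite{HLP23,AHR20}. We need none of these results.
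\item The closest antecedent of our method is Drinfeld's proof \cite{Dr13} for $\Gm$ over a field. Formal attractors and their affineness come from there. So does, as we recall it, the idea of twisting an equivariant arc by $t^{-1}$ and showing that the result is constant. Jelisiejew and Sienkiewicz \cite{JS19} extend formal attractors to linearly reductive monoids over a field, and algebraize them by means of \cite{AHR20}. Proposition \ref{formal} is a version in coordinates of the constructions of these two papers.
\item Facts \ref{sharp} and \ref{affine} are in \cite[\S3]{Ma22}, and the infinitesimal lifting in Proposition \ref{etale} is that of \cite[Lemma 1.11]{Ri19} and \cite[Proposition 5.1]{Ma22}. Proposition \ref{fixed} is known; in case (iii) we follow \cite[Proposition 1.2.2]{Dr13} and Romagny's appendix. For schemes, Lemma \ref{split} is a special case of a theorem of Mesablishvili \cite{Me04}; see \cite[\S7]{Ry10} for related results on algebraic spaces. We include proofs of all these statements.
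\end{enumerate}
Our contribution is the use of the split morphism $\rho$ of Fact \ref{rho} for both uniqueness and existence of algebraizations, together with Lemma \ref{key}.

\subsection{Organization of the paper}
Section \ref{s:equal} gives two criteria for points of an algebraic space to coincide. Section \ref{s:formal} embeds attractors in formal attractors. Sections \ref{s:charts} and \ref{s:alg} show that the fibers of the limit morphism are affine, in situations (A) and (B) respectively. Section \ref{s:rep} concludes. A reader who wants only situation (A) can omit Section \ref{s:alg}, Lemma \ref{adic}(ii) and Proposition \ref{fixed}(ii), (iii).

\section{Equality of points of an algebraic space}\label{s:equal}

No group appears in this section, and $X$ is any algebraic space. Apart from descent of affine morphisms and the usual passage to the limit for finitely presented objects \cite[Tag 07SJ]{Stacks}, the paper relies on the following standard facts.
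\begin{enumerate}
\item[(S1)] $X$ is a sheaf for the fpqc topology \cite[Tag 0APL]{Stacks}.
\item[(S2)] The equalizer of two morphisms from a scheme $T$ to $X$ is a scheme, and its morphism to $T$ is a monomorphism locally of finite type \cite[Tag 02X4]{Stacks}.
\item[(S3)] If a ring $C$ is $\fa$-adically complete and $V$ is an étale $C$-scheme, then $V(C)\to V(C/\fa)$ is bijective \cite[Tags 0ALJ and 09ZH]{Stacks}.
\item[(S4)] A separated quasi-finite scheme over a henselian local ring is the disjoint union of a finite scheme and a scheme with empty closed fiber \cite[18.5.11]{EGA}.
\end{enumerate}
We call a ring homomorphism $C\to C'$ \emph{split} if there is a $C$-linear map $r\colon C'\to C$ with $r(1)=1$. This property is stable under base change. For instance, taking the constant term splits $C\to C\ls{t}$ for every ring $C$.

\begin{lem}\label{split}
If $C\to C'$ is split, then $X(C)\to X(C')$ is injective.
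\end{lem}

\begin{proof}
Take two points with the same image. Let $E$ be a quasi-compact open subscheme of their equalizer through which $\Spec C'$ factors. We claim that $E\to\Spec C$ is an isomorphism. As it is a quasi-compact monomorphism, it suffices to show that it is faithfully flat. This can be checked over the henselizations of the local rings of $C$. So let $(C,\fm)$ be henselian local.

A finite monomorphism is a closed immersion, so (S4) gives $E=\Spec(C/J)\sqcup E'$, where $E'$ has empty closed fiber. Let $\epsilon\in C'$ be the idempotent equal to $1$ over the first piece and to $0$ over $E'$. Then $J\epsilon=0$ and $1-\epsilon\in\fm C'$. Applying $r$ gives $Jr(\epsilon)=0$ and $r(\epsilon)\in1+\fm$. Hence $J=0$, and $E=\Spec C$.
\end{proof}

\begin{lem}\label{adic}
Let $\fa$ be an ideal of a ring $C$, and let $\phi,\psi\in X(C)$ agree modulo $\fa^n$ for all $n$.
\begin{enumerate}
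\item If $C$ is $\fa$-adically complete, and $\phi \bmod\fa$ lifts to an affine scheme $U$ étale over $X$, then $\phi=\psi$.
\item If $C$ is noetherian, then $\phi=\psi$ in $X(C[1/d])$ for some $d\in1+\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (S3), $\phi$ and $\psi$ lift to points of $U(C)$ that agree modulo $\fa$. Since $U\to X$ is étale, these lifts agree modulo every $\fa^n$. Since $U$ is affine, they are equal.

(ii) The equalizer $E\to\Spec C$ is an isomorphism over every $C/\fa^n$. At points above $V(\fa)$ it therefore induces isomorphisms of completed local rings, so it is étale there. An étale monomorphism is an open immersion. Thus $\phi=\psi$ on an open neighborhood of $V(\fa)$, and any such neighborhood contains $\Spec C[1/d]$ for some $d\in1+\fa$.
\end{proof}

\section{Attractors and formal attractors}\label{s:formal}

We first reduce to sharp magnets. We then show that an equivariant morphism from $A(N)$ is determined by its restrictions to the infinitesimal neighborhoods of the origin.

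\subsection{Sharp magnets}

\begin{fact}\label{sharp}
The image $\overline N$ of $N$ in $M/N^*$ is sharp. The limit morphism $X^N\to X^{N^*}$ is isomorphic to the limit morphism $X^{\overline N}\to X^H$ for the action of $H=D(M/N^*)_S$.
\end{fact}

\begin{proof}
If a sum of two elements of $N$ is a unit, then both are units, so $\overline N$ is sharp. The homomorphism $G\to D(N^*)_S$ is an fpqc $H$-torsor. The equivariant morphism $A(N)_S\to D(N^*)_S$ has fiber $A(\overline N)_S$ over the unit section. So the pullback of this torsor to $A(N)_S$ is
\[
G\times_S A(\overline N)_S\to A(N)_S,\qquad (g,a)\mapsto ga.
\]
By (S1), an $H$-equivariant morphism $f\colon A(\overline N)_T\to X$ has a unique $G$-equivariant extension to $A(N)_T$, namely $ga\mapsto gf(a)$. The same applies to $N^*$ in place of $N$, compatibly with restriction.
\end{proof}

From here to the end of Section \ref{s:alg}, we assume that $S=\Spec R$ and that $N$ is sharp, and we fix $x\in X^G(R)$. Put $B=R[N]$ and $A=\Spec B$. The $e^m$ with $m\neq0$ span an ideal $I\subset B$, which defines the \emph{origin} of $A$. The fiber $X^N_x$ of the limit morphism over $x$ classifies the equivariant morphisms that send the origin to $x$.

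A \emph{chart} at $x$ is an étale morphism $U=\Spec P\to X$ together with a point $u\in U(R)$ above $x$. No action on $U$ is required. Charts exist étale locally on $\Spec R$.

\begin{fact}\label{affine}
If $X=\Spec P$ is affine, then $X^N$ is a closed subscheme of $X$. In particular $X^G=X^0$ is closed in $X$, and $X^N_x$ is affine.
\end{fact}

\begin{proof}
The action is a grading $P=\bigoplus_{m\in M}P_m$. A graded homomorphism $P\to C[N]$ is given on $P_m$ by $p\mapsto\alpha(p)e^m$, for a unique homomorphism $\alpha\colon P\to C$ that kills $P_m$ for all $m\notin N$. Every such $\alpha$ occurs.
\end{proof}

\subsection{Formal attractors}
Suppose in this subsection that $N$ is finitely generated. Since $N$ is sharp, the convex hull in $M\otimes\mathbb Q$ of a finite set of nonzero generators does not contain $0$. So there is a homomorphism $h\colon N\to\NN$ with $h^{-1}(0)=0$. Put
\[
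I_n=\bigoplus_{h(m)>n}Re^m,\qquad A_n=\Spec B/I_n,\qquad
\wh B=\varprojlim B/I_n=\prod_{m\in N}Re^m,\qquad \wh A=\Spec\wh B.
\]
We have $I_0=I$ and $I^{n+1}\subset I_n$, and every power of $I$ contains some $I_n$. Thus $\wh B$ is the completion of $B$ along the finitely generated ideal $I$, and the following definition does not depend on $h$.

\begin{dfn}
The \emph{formal attractor} $\wh X^N_x$ sends an $R$-algebra $C$ to the set of compatible families of equivariant morphisms $f_n\colon (A_n)_C\to X$, $n\geq0$, with $f_0=x$.
\end{dfn}

For $b\in\wh A(C)$, that is, for an arbitrary $R$-algebra homomorphism $\wh B\to C$, we write $\bar b$ for the image of $b$ in $A(C)$.

\begin{fact}\label{rho}
The morphism
\[
\rho\colon G\times_S\wh A\to A,\qquad(g,b)\mapsto g\bar b,
\]
corresponds to a split ring homomorphism. If $R$ is noetherian, then $\rho$ is faithfully flat.
\end{fact}

\begin{proof}
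Write the ring of $G\times_S\wh A$ as $\bigoplus_{m\in M}\wh B\chi^m$, so that $\rho^*(e^n)=e^n\chi^n$. For $\beta\in\wh B$, let $\beta_m\in B$ be its term of degree $m$, which is $0$ if $m\notin N$. Put $r(\beta\chi^m)=\beta_m$. Then $r(1)=1$, and $r$ is $B$-linear because $(e^n\beta)_{n+m}=e^n\beta_m$.

A split homomorphism is surjective on spectra. If $R$ is noetherian, then $\rho$ is the composite of the flat morphism $G\times_S\wh A\to G\times_SA$ and the action morphism, which is also flat.
\end{proof}

\begin{prop}\label{unique}
If there is a chart at $x$, then the restriction $X^N_x\to\wh X^N_x$ is a monomorphism.
\end{prop}

\begin{proof}
By base change it is enough to consider $R$-points. If $f,f'\in X^N_x(R)$ agree on every $A_n$, then they agree on $\wh A$ by Lemma \ref{adic}(i). Equivariance gives $f\circ\rho=f'\circ\rho$. So $f=f'$ by Fact \ref{rho} and Lemma \ref{split}.
\end{proof}

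\section{Equivariant charts}\label{s:charts}

This section handles situation (A). Neither $M$ nor $X$ is subject to a finiteness condition.

\begin{prop}\label{etale}
Let $(U,u)$ be a chart at $x$. Suppose that $G$ acts on $U$, that $u$ is fixed, and that $U\to X$ is equivariant. If $N$ is finitely generated or $X$ is separated, then $U^N_u\to X^N_x$ is an isomorphism. In particular $X^N_x$ is affine.
\end{prop}

\begin{proof}
Let $N$ be finitely generated. In each degree, $B\to B/I_n$ is bijective for large $n$. Since $U$ is affine, this gives $U^N_u=\wh U^N_u$. Since $U\to X$ is étale, each member $f_n$ of a point of $\wh X^N_x$ has a unique lift to $U$ through $u$. The lift is equivariant, by uniqueness of infinitesimal lifts on $G\times_SA_n$. So $\wh U^N_u=\wh X^N_x$. The composite
\[
U^N_u\to X^N_x\to\wh X^N_x
\]
is therefore an isomorphism. The second arrow is a monomorphism by Proposition \ref{unique}, so both arrows are isomorphisms.

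Now let $X$ be separated, let $N$ be any sharp magnet, and take $f\in X^N_x(C)$. The scheme $V=U\times_{X,f}A(N)_C$ is affine and étale over $A(N)_C$, and $u$ gives a fixed point $v\in V(C)$ above the origin. We must show that $V\to A(N)_C$ has exactly one equivariant section through $v$.

The $C[N]$-algebra of $V$ has a finite presentation by homogeneous generators and relations. So for all sufficiently large finitely generated submonoids $N_1\subset N$, the scheme $V$ comes from compatible affine étale equivariant morphisms $V_1\to A(N_1)_C$. The set of equivariant sections through $v$ is the colimit of the corresponding sets for the $V_1$. Each of these sets has one element, by the first paragraph applied to $V_1\to A(N_1)_C$ and to the identity of $A(N_1)_C$.

The last assertion follows from Fact \ref{affine}.
\end{proof}

\section{Algebraization of formal attractors}\label{s:alg}

This section handles situation (B). We assume that $M$ is finitely generated and that $X$ is quasi-separated and locally of finite presentation over $R$. We fix a chart $(U=\Spec P,u)$ at $x$, with no action on $U$.

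\subsection{Equations of formal attractors}

\begin{prop}\label{formal}
For every finitely generated sharp magnet $N$, the functor $\wh X^N_x$ is an affine $R$-scheme of finite type. Moreover, there is a finite set $\Sigma\subset M$ such that $\wh X^N_x=\wh X^{N'}_x$ for any two such magnets $N\subset N'$ with $N\cap\Sigma=N'\cap\Sigma$.
\end{prop}

\begin{proof}
Let $J\subset P$ be the ideal of $u$, and put $P_n=P/J^{n+1}$. As $U\to X$ is étale, it identifies the $C$-points of $\Spec P_n$ with those points of $X(C)$ that equal $x$ modulo some ideal $\fa$ with $\fa^{n+1}=0$. This subfunctor of $X$ is $G$-stable, because $x$ is fixed. So the rings $P_n$ carry compatible $M$-gradings. A point of $\wh X^N_x(C)$ is then a compatible family of graded $R$-algebra homomorphisms $P_n\to(B/I_n)\otimes_RC$.

Choose homogeneous generators $z_1,\dots,z_k$ of the $R$-module $J/J^2$, of degrees $m_1,\dots,m_k$, and let $\Sigma$ be the set of these degrees. Lift the $z_i$ successively to homogeneous elements of all the $P_n$. They generate $P_n$ as an $R$-algebra. A compatible family has the form
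\[
z_i\mapsto c_ie^{m_i}\quad\text{if }m_i\in N\setminus\{0\},\qquad z_i\mapsto0\quad\text{otherwise},
\]
for unique $c_i\in C$. Conversely, a tuple $(c_i)$ defines a family exactly when, for every $n$, the relations among the $z_i$ in $P_n$ are satisfied in $(B/I_n)\otimes_RC$. Since $B/I_n$ is free over $R$, these conditions are polynomial equations in the $c_i$. This proves the first assertion.

For the second, choose $h$ on $N'$ and restrict it to $N$. Then $(B/I_n)\otimes_RC$ is a subring of its analogue for $N'$. So $N$ and $N'$ give the same unknowns and the same equations.
\end{proof}

\subsection{Laurent points}\label{ss:laurent}
In this subsection $R$ is noetherian, $N$ is finitely generated, and $(f_n)$ is a point of $\wh X^N_x(R)$. The $f_n$ lift compatibly to the affine scheme $U$, so they define a morphism
\[
\hat f\colon\wh A\to U\to X.
\]

Let $C$ be an $\fa$-adically complete $R$-algebra, and let $a\in A(C)$ be the origin modulo $\fa$. Then $a\colon B\to C$ extends by continuity to a point $\wh a\in\wh A(C)$, and
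\begin{equation}\label{eq:equiv}
\hat f(\wh{ga})=g\,\hat f(\wh a)\qquad\text{for all }g\in G(C).
\end{equation}
Indeed, this holds modulo each power of $\fa$ because the $f_n$ are equivariant, and Lemma \ref{adic}(i) applies.

As $M$ is finitely generated, we may replace $h$ by a positive multiple and extend it to a homomorphism $M\to\ZZ$. This gives a cocharacter $\Gm\to G$, whose action we denote by a dot. Let $C$ be any $R$-algebra and let $a\in A(C)$. The point $t\cdot a$ is given by $e^m\mapsto t^{h(m)}a(e^m)$, so it lies in $A(C\ps{t})$ and is the origin modulo $t$. We can therefore define
\[
y_a=t^{-1}\cdot\hat f(\wh{t\cdot a})\ \in X(C\ls{t}).
\]
This is functorial in $C$. Applying \eqref{eq:equiv} over $C\ps{t}$ gives
\begin{equation}\label{eq:G}
y_{ga}=g\,y_a\qquad\text{for all }g\in G(C).
\end{equation}
Let $\iota,\theta\colon C\ls{t}\to C\ls{t}\ps{v}$ be the inclusion and the substitution $t\mapsto(1+v)t$. Apply \eqref{eq:equiv} over $C\ps{t,v}$, with $\fa=(t)$, to the point $t\cdot a$ and to the element $1+v$ of $\Gm$. After mapping to $C\ls{t}\ps{v}$ and acting by $((1+v)t)^{-1}$, we obtain
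\begin{equation}\label{eq:theta}
\theta(y_a)=\iota(y_a)\qquad\text{in }X(C\ls{t}\ps{v}).
\end{equation}

\begin{lem}\label{key}
For every $R$-algebra $C$ and every $b\in\wh A(C)$, we have $y_{\bar b}=\hat f(b)$ in $X(C\ls{t})$.
\end{lem}

\begin{proof}
By functoriality we may take $C=\wh B$ and $b=\mathrm{id}$. We have to compare two points $y=y_{\bar b}$ and $y'=\hat f(b)$ with values in the noetherian ring $L=\wh B\ls{t}$.

We have $L/I_nL=(B/I_n)\ls{t}$. Over this ring $\bar b$ becomes the tautological point $a_n$ of $A_n$, and $y$ becomes $t^{-1}\cdot f_n(t\cdot a_n)=f_n(a_n)$, as does $y'$. By Lemma \ref{adic}(ii), $y=y'$ over $L[1/d]$ for some $d\in1+IL$. After multiplying $d$ by a power of $t$, we may write
\[
d=t^k+\sum_{j\geq0}d_jt^j,\qquad k\geq0,\quad d_j\in I\wh B.
\]
It follows that $\theta(y)=\theta(y')$ over $L'=L\ps{v}[1/\theta(d)]$. Now $\theta(y)=\iota(y)$ by \eqref{eq:theta}, and $\theta(y')=\iota(y')$ because $y'$ comes from $X(\wh B)$. Hence $\iota(y)=\iota(y')$ over $L'$.

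By (S1), it remains to see that $\iota\colon L\to L'$ is faithfully flat. It is flat because $L$ is noetherian. The coefficient of $v^k$ in $\theta(d)$ is
\[
t^k\Bigl(1+d_k+\sum_{j>k}\tbinom jk d_jt^{j-k}\Bigr),
\]
which is a unit of $L$, since $1+d_k$ is a unit of $\wh B$. So for every residue field $\kappa$ of $L$, the image of $\theta(d)$ in $\kappa\ps{v}$ is nonzero, and $L\to\kappa$ extends to $L'\to\kappa\ls{v}$. Thus $\Spec L'\to\Spec L$ is surjective.
\end{proof}

\begin{prop}\label{exist}
The family $(f_n)$ is the restriction of an equivariant morphism $f\colon A\to X$.
\end{prop}

\begin{proof}
Let $C$ be any $R$-algebra and let $(g,b)\in G(C)\times\wh A(C)$. By Lemma \ref{key} and \eqref{eq:G},
\[
g\,\hat f(b)=g\,y_{\bar b}=y_{g\bar b}\qquad\text{in }X(C\ls{t}).
\]
The map $X(C)\to X(C\ls{t})$ is injective by Lemma \ref{split}. So the point $g\hat f(b)\in X(C)$ depends only on $g\bar b=\rho(g,b)$. Since $\rho$ is an fpqc covering by Fact \ref{rho}, there is a morphism $f\colon A\to X$ with $f(g\bar b)=g\hat f(b)$. It is equivariant, because $\rho$ and $f\circ\rho$ are equivariant for translation on the factor $G$. Taking $g=1$ shows that $f$ restricts to $\hat f$, hence to each $f_n$.
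\end{proof}

\subsection{Arbitrary base rings and sharp magnets}

\begin{cor}\label{fiber}
For any ring $R$ and any sharp magnet $N$, the functor $X^N_x$ is an affine $R$-scheme.
\end{cor}

\begin{proof}
Let $N$ be finitely generated. We claim that $X^N_x=\wh X^N_x$. By Proposition \ref{unique}, only surjectivity is in question. So we may replace $X$ by the image of $G\times_SU\to X$, a stable quasi-compact open subspace with the same formal attractor. Now $X$ is of finite presentation. Hence $X$, the action, the fixed point and the chart descend to a finitely generated subring of $R$. Both functors commute with base change, so we may assume that $R$ is noetherian. By Proposition \ref{formal}, $\wh X^N_x$ is then the spectrum of a noetherian ring. Proposition \ref{exist}, applied over that ring, lifts the universal point to $X^N_x$. This proves the claim.

For general $N$, the set $X^N(C)$ is the equalizer of the two maps
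\begin{equation}\label{eq:equalizer}
X(C[N])\rightrightarrows X(C[M\times N])
\end{equation}
that express equivariance. As $X$ is locally of finite presentation, $X^N_x(C)$ is the filtered colimit of the sets $X^{N_1}_x(C)=\wh X^{N_1}_x(C)$ over the finitely generated submonoids $N_1\subset N$. By Proposition \ref{formal}, this system is constant, and given by an affine scheme, once $N_1$ contains $N\cap\Sigma$.
\end{proof}

\section{Fixed points and representability}\label{s:rep}

We return to an arbitrary scheme $S$, an arbitrary abelian group $M$, and an action of $G=D(M)_S$ on an algebraic space $X$ over $S$. It remains to treat the target of the limit morphism and to collect the results.

\begin{prop}\label{fixed}
The morphism $X^G\to X$ is a closed immersion in each of these cases:
\begin{enumerate}
\item $X$ has a $0$-FPR atlas;
\item $X/S$ is separated;
\item $M$ is finitely generated, $G$ has connected fibers, and $X/S$ is quasi-separated and locally of finite presentation.
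\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $S=\Spec R$, and we may check the assertion after pullback to an étale cover of $X$. Case (i) then follows from Fact \ref{affine}.

For the other cases, take an étale morphism $z\colon\Spec C\to X$ and let $E\to G_C$ be the stabilizer of $z$. The point $z$ becomes fixed over a $C$-algebra $C'$ exactly when $E_{C'}=G_{C'}$. We use the following remark. Let $Y$ be an affine $C$-scheme whose ring is a free $C$-module, and let $Y'\subset Y$ be closed. Then the condition $Y'_{C'}=Y_{C'}$ defines a closed subscheme of $\Spec C$, cut out by the coordinates of the elements of the ideal of $Y'$. In case (ii), $E$ is closed in $G_C$, so the remark concludes.

In case (iii), connectedness of the fibers means that every prime dividing the order of the torsion subgroup of $M$ is nilpotent in $R$. This passes to subrings. As in Corollary \ref{fiber}, we pass to a stable quasi-compact open subspace and descend it to a finitely generated subring, so we may assume that $R$ and $C$ are noetherian. Write $G_C=T\times F$, with $T$ a split torus and $F$ finite free and infinitesimal. Put $G_n=T_n\times F$, where $T_n$ is the $n$th infinitesimal neighborhood of the unit section of $T$. The $G_n$ are finite free over $C$, and they are cofinal among the infinitesimal neighborhoods of the unit section of $G_C$.

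The morphism $E\times_{G_C}G_n\to G_n$ is an isomorphism over the unit section, whose ideal is nilpotent, so it is a closed immersion. By the remark, the condition that $E$ contain every $G_n$ defines a closed subscheme $\Spec C_0\subset\Spec C$. It contains the pullback of $X^G$. Conversely, by Lemma \ref{adic}(ii), the subgroup $E_{C_0}$ contains an open neighborhood $\Omega$ of the unit section of $G_{C_0}$. The multiplication $\Omega\times_{C_0}\Omega\to G_{C_0}$ is an fppf covering, because the fibers of $G$ are geometrically irreducible. Hence $E_{C_0}=G_{C_0}$.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a scheme, $M$ an abelian group, $X$ an algebraic space over $S$ with an action of $D(M)_S$, and $N\subset M$ a submonoid. Suppose that \textup{(A)} or \textup{(B)} holds.
\begin{enumerate}
\item[\textup{(A)}] $X$ has an $N^*$-FPR atlas, and $N$ is finitely generated or $X/S$ is separated.
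\item[\textup{(B)}] $M$ is finitely generated, $X/S$ is quasi-separated and locally of finite presentation, and either $X/S$ is separated or $D(M/N^*)_S$ has connected fibers.
\end{enumerate}
Then $X^N$ is an algebraic space over $S$, and we have the following.
\begin{enumerate}
\item $X^{N^*}$ is a closed subspace of $X$, and $X^N\to X^{N^*}$ is affine.
\item Each of the following properties passes from $X/S$ to $X^N/S$: quasi-separated, separated, locally of finite presentation, quasi-compact, of finite presentation.
\item $X^N$ is a scheme whenever $X$ is.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact \ref{sharp} we may assume that $N$ is sharp; both (A) and (B) are preserved by this reduction. Then $X^{N^*}=X^G$ is closed in $X$ by Proposition \ref{fixed}.

Choose an étale cover of $X^G$ by morphisms $x\colon\Spec R\to X^G$ such that $X_R$ has a chart at $x$. In case (A) we take the chart from a piece of the atlas. Its marked point is then fixed, since the atlas reflects fixed points, and $X^N_x$ is affine by Proposition \ref{etale}. In case (B), $X^N_x$ is affine by Corollary \ref{fiber}. By étale descent of affine morphisms, the morphism of sheaves $X^N\to X^G$ is representable and affine. So $X^N$ is an algebraic space and (i) holds.

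The composite $X^N\to X^G\to X$ is an affine $S$-morphism. This gives (iii), and the quasi-separated, separated and quasi-compact cases of (ii). If $X/S$ is locally of finite presentation, then the equalizer $X^N(C)$ of \eqref{eq:equalizer} commutes with filtered colimits in $C$, for any $M$ and $N$. So $X^N/S$ is locally of finite presentation. Finite presentation is the conjunction of three of the properties already treated.
\end{proof}

\begin{rmk}
The last condition in (B) is used only in Proposition \ref{fixed}. Without it, Fact \ref{sharp} and Corollary \ref{fiber} still show that the morphism of sheaves $X^N\to X^{N^*}$ is representable and affine.
\end{rmk}

\end{document}
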